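\documentclass{article}
\usepackage[text={6.2in,8.4in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage{hyperref}
\titlelabel{\thetitle.\,\,}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\one{\mathbf{1}}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{Tightness of the interface for the symbiotic branching model}
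\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of the system
$$
\partial_t u=\tfrac12u_{xx}+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_t v=\tfrac12v_{xx}+\sqrt{\gamma uv}\,\dot W^2,\qquad (t,x)\in(0,\infty)\times\R,
$$
where $\dot W^1,\dot W^2$ are space-time white noises with correlation $\rho$, and where $u$ starts on the left and $v$ on the right. We prove that for every $\rho\in(-1,1)$ the distance between the leftmost point of the support of $v$ and the rightmost point of the support of $u$ stays stochastically bounded, with a polynomial tail that is uniform in time. We deduce that there is a stationary interface. The case $\rho=0$ is the mutually catalytic branching model of Dawson and Perkins. Mueller and Tribe proved tightness for $\rho=-1$; for $\rho>-1$ the known bounds on the width grow at least like $\sqrt{t\log t}$. The proof builds on the method of Krylov and of Han, Kim and Yi for the compact support property.
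\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the long-time shape of solutions to the symbiotic branching model of Etheridge and Fleischmann \cite{EF},
\begin{equation}\label{eq:sbm}
\partial_t u=\tfrac12u_{xx}+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_t v=\tfrac12v_{xx}+\sqrt{\gamma uv}\,\dot W^2,\qquad (t,x)\in(0,\infty)\times\R.
\end{equation}
Here $\gamma>0$ is the branching rate, and $\dot W^1,\dot W^2$ are space-time white noises with correlation $\rho$. The nonnegative functions $u$ and $v$ are the densities of two populations, each branching at a rate proportional to the density of the other. For $\rho=0$ this is the mutually catalytic branching model of Dawson and Perkins \cite{DP}. For $\rho=-1$ and $u+v=1$ it is the heat equation with Wright--Fisher noise.

The basic initial condition is the Heaviside pair $u_0=\one_{(-\infty,0)}$, $v_0=\one_{[0,\infty)}$; Assumption \ref{ass:data} below describes the class that we allow. Put
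$$
L_t:=\inf\{x:v_t(x)>0\},\qquad R_t:=\sup\{x:u_t(x)>0\}.
$$
The \emph{interface} is the closure of the set where both types are present. It is contained in $[L_t,R_t]$. We say that the interface is \emph{tight} if the laws of $R_t-L_t$ remain tight as $t\to\infty$. Without noise the two types would mix over a zone of length $\sqrt t$. Tightness means that the noise keeps them apart down to a scale of order one.

In the Wright--Fisher case the picture is complete. Tribe \cite{Tr} showed that the diffusively rescaled interface converges to a Brownian motion. Mueller and Tribe \cite{MT} showed that the interface is tight and has a unique stationary law. The corresponding theorem for voter models is due to Cox and Durrett \cite{CoxD}. These proofs rely on the constant population size and on duality with coalescing paths.

Much less is known for $\rho>-1$. Etheridge and Fleischmann \cite{EF} proved that the interface is compact and spreads at most linearly. Blath, D\"oring and Etheridge \cite{BDE} improved the bound to $C\sqrt{t\log t}$ for $\rho$ close to $-1$, using a uniform estimate of the 35th moment. Blath, Hammer and Ortgiese \cite{BHO} constructed the diffusive scaling limit of $(u,v)$ for $\rho<0$. For $\rho<-1/\sqrt2$ they also bounded the width of an \emph{approximate} interface, obtained by discarding a fixed amount of the mass of $uv$ at either end. Hammer and Ortgiese \cite{HO} proved that, for $\rho<0$, the scaling limit has a one-point interface at fixed times. See \cite{BO} for a survey. None of these results bounds $R_t-L_t$ uniformly in time, and to our knowledge tightness has not been established for any $\rho>-1$.

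The obstacle is that the size of the populations near the interface is random and has no deterministic lower bound. Multiplying $(u,v)$ by a constant gives another solution with the same interface. Hence a moment estimate for $uv$ cannot tell a narrow interface from a wide one that is sparsely populated. Moreover, the second moments of $u$ are unbounded in time when $\rho\ge0$ (see \cite{BDE}).

Our main result, Theorem \ref{thm:tight}, is that the interface is tight for every $\rho\in(-1,1)$ and every $\gamma>0$. More precisely,
$$
\P(R_t-L_t>\ell)\le N(\gamma\ell)^{-c}
$$
for all large $t$ and all $\ell>0$, where $c>0$ is an absolute constant and $N$ depends only on $\rho$. As a consequence, the model has a stationary interface (Theorem \ref{thm:stat}).

We now describe the proof. It starts from the method by which Krylov \cite{Kr} and Han, Kim and Yi \cite{HKY} prove the compact support property. One tests the equation against a cutoff function. Since the solution is nonnegative, the resulting martingale cannot fall below minus the flux through the edge of the cutoff, and so this flux controls its quadratic variation. A lower bound for the quadratic variation then gives a superlinear inequality between nested regions, and iteration shows that the solution vanishes. In \cite{HKY} the lower bound comes from a noise coefficient of size at least $u^\lambda$, with $\lambda<1$, together with H\"older regularity. Neither is available here. The noise acting on $u$ is switched off wherever $v$ vanishes, and we need estimates that are uniform as $\gamma\to\infty$. We use instead that both equations have the same noise intensity. The flux of $u$ therefore also controls the fluctuations of $v$, and hence the holes of $v$ in which $u$ could hide. This leads to a quadratic recursion of De Giorgi type and to a local extinction estimate, Lemma \ref{lem:ext}.

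The second ingredient is the weighted number of inversions
$$
G_t:=\iint(y-x)_+\,v_t(x)u_t(y)\,dx\,dy .
$$
Counting inversions goes back to \cite{CoxD} (see also \cite{SS}), and the use of kernels that vanish on the diagonal is familiar from the second moment formulas in \cite{Tr,BHO,HO}. We observe that the midpoints $(x+y)/2$ of the inversions form a nonnegative measure that itself solves a heat equation with noise and with a small source. Such a measure can remain in a narrow interval only if its total mass $G$ has large quadratic variation, and this drives $G$ down (Lemma \ref{lem:sort}). Thus a narrow interface loses its inversions, and by local extinction an interface with few inversions is narrower still. To study time $T$, we run this argument from the times $T-r^2$ along a decreasing sequence of scales $r$, and we normalize the population size afresh at each scale. The lower bounds on the population size come from the link with planar Brownian motion in a wedge that is used in \cite{DP,BDE}.

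Section \ref{sec:main} contains the definitions and the main theorems. In Section \ref{sec:proof} we deduce Theorem \ref{thm:tight} from two lemmas, which are proved in Sections \ref{sec:ext} and \ref{sec:step}. Theorem \ref{thm:stat} follows by a compactness argument, given in Appendix \ref{sec:stat}.

We end the introduction with some notation. We write $X=(u,v)$ and $w=u+v$, and we define $L(X)$ and $R(X)$ for any such pair as above. We write $\la f,g\ra=\int_\R fg\,dx$, and $[M]$ for the quadratic variation of $M$. The heat semigroup with generator $\frac12\partial_x^2$ is $S_t$, and its kernel is $p_t$. The letter $N$ denotes a finite constant that depends only on $\rho$ and may change from line to line.

\section{Main Results}\label{sec:main}

From now on $\rho\in(-1,1)$ is fixed. Let $\cB_{tem}$ be the set of measurable $f:\R\to[0,\infty)$ such that $\sup_xe^{-\lambda|x|}f(x)<\infty$ for every $\lambda>0$. Let $C_{tem}$ be the set of continuous functions in $\cB_{tem}$. It is a Polish space in the topology given by these weighted norms.

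\begin{definition}\label{def:sol}
Let $X_0=(u_0,v_0)\in\cB_{tem}^2$. A \emph{solution} of \eqref{eq:sbm} with rate $\gamma$ is a process $X=(u,v)$, adapted to a filtration $(\cF_t)$ and with paths in $C((0,\infty);C_{tem}^2)$, with the following property. For $\phi\in C_c^2(\R)$, the process
\begin{equation}\label{eq:weak}
M^u_t(\phi):=\la u_t,\phi\ra-\la u_0,\phi\ra-\frac12\int_0^t\la u_s,\phi''\ra\,ds
\end{equation}
and the analogous process $M^v_t(\phi)$ are continuous martingales, and
$$
[M^u(\phi)]_t=[M^v(\phi)]_t=\int_0^t\!\!\int_\R\phi^2\,d\Lambda,\qquad
[M^u(\phi),M^v(\phi)]_t=\rho\int_0^t\!\!\int_\R\phi^2\,d\Lambda ,
$$
where $\Lambda(ds,dx):=\gamma u_s(x)v_s(x)\,ds\,dx$.
\end{definition}

\begin{remark}\label{rem:facts}
We use the following standard facts.
\begin{enumerate}[(i)]
\item By \cite{EF}, a solution exists, is unique in law, and is a Markov process. The martingales extend to martingale measures $M^u,M^v$ in the sense of \cite{Wa}, and
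$$
u_t(x)=S_tu_0(x)+\int_0^t\!\!\int_\R p_{t-s}(x-y)\,M^u(ds,dy),
$$
and likewise for $v$. All moments are finite, $\E u_t=S_tu_0$, and $\E v_t=S_tv_0$.

\item For $q\ge2$ and $0<t\le T$,
\begin{equation}\label{eq:mom}
\|w_t(x)\|_{L^q(\Omega)}\le C(q,\gamma,T)\,S_tw_0(x).
\end{equation}
This is the moment bound of Chen and Dalang \cite{CD}. It follows from the mild form, the Burkholder--Davis--Gundy inequality and $\sqrt{uv}\le w$, by iterating the estimate
$$
\int p_{t-s}^2(x-y)\,(S_sw_0(y))^2\,dy\le\Big(\frac{t}{4\pi s(t-s)}\Big)^{1/2}(S_tw_0(x))^2.
$$
Since $\E u^q\le(\E u)^{1/2}(\E u^{2q-1})^{1/2}$, all moments of $u_t(x)$ have Gaussian decay as $x\to+\infty$, uniformly in $t\le T$, whenever $R(X_0)<\infty$. The same holds for $v_t(x)$ as $x\to-\infty$ whenever $L(X_0)>-\infty$.

\item If $X$ is a solution with rate $\gamma$, and $a,r>0$, $z\in\R$, then
\begin{equation}\label{eq:scale}
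(t,x)\mapsto aX_{r^2t}(z+rx)\quad\text{is a solution with rate }\gamma r .
\end{equation}
Also $(v_t(-x),u_t(-x))$ is a solution with rate $\gamma$. We call this \emph{reflection}.
\end{enumerate}
\end{remark}

\begin{assumption}\label{ass:data}
The initial pair is nonrandom, and for some $A\ge1$,
$$
u_0=0\ \text{ on }(A,\infty),\qquad v_0=0\ \text{ on }(-\infty,-A),\qquad A^{-1}\le u_0+v_0\le A\ \text{ on }\R .
$$
\end{assumption}

\begin{theorem}[\bf Tightness of the interface]\label{thm:tight}
Let $\rho\in(-1,1)$, $\gamma>0$ and $c:=1/8400$. Suppose that Assumption \ref{ass:data} holds. There are constants $N=N(\rho)$ and $t_0=t_0(\rho,\gamma,A)$ such that
\begin{equation}\label{eq:tight}
\sup_{t\ge t_0}\P(R_t-L_t>\ell)\le N(\gamma\ell)^{-c}\qquad\text{for all }\ell>0 .
\end{equation}
\end{theorem}

By \eqref{eq:scale}, the dynamics commutes with translations and with multiplication by constants. We look for a law that is stationary modulo these two symmetries. Let $\cX$ be the set of $X\in C_{tem}^2$ such that $L(X)>-\infty$, $R(X)<\infty$, and $w$ has positive integral over every open interval. Then $L(X)\le R(X)$, so both are finite. For $X\in\cX$ define the normalized profile
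$$
\cN X:=\frac{X(R(X)+\cdot)}{a(X)},\qquad a(X):=\int_{R(X)}^{R(X)+1}w(x)\,dx .
$$

\begin{theorem}[\bf Stationary interface]\label{thm:stat}
Let $\rho\in(-1,1)$ and $\gamma>0$. There is a probability measure $\pi$ on $\cX$ with the following property. If $X$ is a solution and $X_0$ has law $\pi$, then for each $t\ge0$ we have $X_t\in\cX$ almost surely, and $\cN X_t$ has law $\pi$. Moreover, $\pi(R-L>\ell)\le N(\gamma\ell)^{-c}$ for all $\ell>0$.
\end{theorem}

\begin{remark}
The exponent $c$ and the integers that appear in the proofs have not been optimized. We do not prove that $\pi$ is unique, or that $\cN X_t$ converges in law. The condition $\rho<1$ is needed in Lemma \ref{lem:mass}, and the condition $\rho>-1$ is needed in Lemma \ref{lem:ito}.
\end{remark}

\section{Proof of Theorem \ref{thm:tight}}\label{sec:proof}

We first state the two lemmas on which the proof rests. In Sections \ref{sec:proof}--\ref{sec:step} initial data are nonrandom, and we use the Markov property to apply the lemmas at later times. The first lemma says that a type which is a small minority near a point soon disappears there. Its constant does not depend on the rate.

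\begin{lemma}\label{lem:ext}
Let $X$ be a solution with rate $\gamma$, let $y\in\R$, and let $r\ge1/\gamma$. Then
\begin{equation}\label{eq:ext}
\P\big(u_{2r^2}\not\equiv0\text{ on }[y-r,y+r]\big)\le N\,\frac{\int_\R u_0(z)e^{-|z-y|/r}\,dz}{\int_{y-r/2}^{y+r/2}w_0(z)\,dz},
\end{equation}
provided the denominator is positive. The same holds with $v$ in place of $u$.
\end{lemma}

The second lemma carries the following property from one scale to the next.

\begin{definition}\label{def:good}
Let $K\ge1$. A pair $X\in\cB_{tem}^2$ is \emph{$K$-good} if
\begin{equation}\label{eq:good1}
e^{-|j|}\le\int_j^{j+1}w(x)\,dx\le Ke^{|j|}\qquad\text{for all }j\in\Z,
\end{equation}
and
\begin{equation}\label{eq:good2}
R(X)\le1,\qquad L(X)\ge-1,\qquad R(X)-L(X)\le K^{-17}.
\end{equation}
For $r\ge1$, the pair $X$ is \emph{good at scale $r$} if $aX(z+r\,\cdot)$ is $r^{1/600}$-good for some $a>0$ and $z\in\R$.
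\end{definition}

\begin{lemma}\label{lem:step}
There is $K_0=K_0(\rho)$ with the following property. Let $K\ge K_0$, $\gamma=K^{600}$, $\delta=K^{-1/7}$ and $t\in[7/8,1]$. Let $X$ be a solution with rate $\gamma$ such that $X_0$ is $K$-good. Then both of the following hold outside an event of probability at most $N\delta$.
\begin{enumerate}[(i)]
\item There is a point $x_*$ with $|x_*|\le40\log K$ such that $R_t\le x_*+K^{-20}$ and $L_t\ge x_*-K^{-20}$.
\item There are $a>0$ and $z\in\R$ such that $aX_t(z+\delta\,\cdot)$ is $(\gamma\delta)^{1/600}$-good.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:tight}]
By \eqref{eq:scale} we may assume that $\gamma=1$, after changing $A$. Put $\nu:=1/4200=2c$. Choose $\ell_0$ such that $\sqrt{\ell_0}\ge K_0^{600}$ and $\ell_0^{-\nu/2}\le1/4$. It suffices to consider $\ell\ge\ell_0$. Choose $t_0\ge\max\{\ell_0,4A^2\}$ so large that $X_0$ is good at scale $\sqrt T$ for every $T\ge t_0$. This is possible: with $a=A$ and $z=0$ we need only $A^2\le r^{1/600}$ and $2A/r\le r^{-17/600}$ for $r=\sqrt T$. Fix $T\ge t_0$.

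\smallskip
\textbf{(Step 1)} We claim that for $\ell_0\le\ell\le T$ there is a nonrandom $r\in[\sqrt\ell,\ell]$, with $r^2\le T$, such that
\begin{equation}\label{eq:induct}
\P\big(X_{T-r^2}\text{ is not good at scale }r\big)\le N\ell^{-c}.
\end{equation}
Let $r_0:=\sqrt T$ and $r_{k+1}:=r_k^{1-\nu}$. Let $n\ge0$ be the first index with $r_n\le\ell$. Then $r_n\ge\sqrt\ell$.

Let $k<n$, and suppose that $X_{T-r_k^2}$ is good at scale $r_k$. Restart the process at time $T-r_k^2$ and rescale it by \eqref{eq:scale} with $r=r_k$. We obtain a solution with rate $r_k=K^{600}$ and with $K$-good initial data. In Lemma \ref{lem:step} we have $\delta=r_k^{-\nu}\le1/4$. The rescaled time $t=1-\delta^2$ corresponds to the original time $T-r_{k+1}^2$. By part (ii) of that lemma, $X_{T-r_{k+1}^2}$ is good at scale $r_{k+1}$, except with conditional probability at most $Nr_k^{-\nu}$. Since $r_{k+1}\le r_k/4$ for $k<n$,
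$$
\sum_{k\le n}r_k^{-\nu}\le Nr_n^{-\nu}\le N\ell^{-c}.
$$
This proves \eqref{eq:induct} with $r=r_n$.

\smallskip
\textbf{(Step 2)} Let $\ell_0\le\ell\le T$, and take $r$ from Step 1. On the event that $X_{T-r^2}$ is good at scale $r$, rescale in the same way and apply Lemma \ref{lem:step}(i) with $t=1$. We get $R_T-L_T\le2K^{-20}r\le\ell$, except with conditional probability at most $Nr^{-\nu}\le N\ell^{-c}$. Together with \eqref{eq:induct}, this gives the required bound.

\smallskip
\textbf{(Step 3)} Let $\ell>T$. Apply Lemma \ref{lem:ext} with $r=\sqrt{T/2}\ge1$ and $y=\ell/2+2jr$, and sum over $j\ge0$. Since $4A^2\le T<\ell$, we obtain
$$
\P(R_T>\ell/2)\le NA^2e^{-(\ell/2-A)/r}\le N\ell\,e^{-\sqrt\ell/4}.
$$
By reflection, the same bound holds for $\P(L_T<-\ell/2)$. In particular, $R_T<\infty$ and $L_T>-\infty$ almost surely. This completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:ext}}\label{sec:ext}

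The following domination inequality, a variant of Lenglart's \cite{Le}, is the step through which nonnegativity enters in \cite{Kr,HKY}. We need a form that is linear in the dominating process.

\begin{lemma}\label{lem:dom}
Let $M$ be a continuous local martingale with $M_0=0$. Let $V\ge0$ be an adapted nondecreasing process with $M\ge-V$. For $\lambda>0$ put $\sigma:=\inf\{t:|M_t|\ge\lambda\}$. Then for every bounded stopping time $\kappa$,
$$
\P(\sigma\le\kappa)\le2\lambda^{-1}\E V_\kappa,\qquad \E[M]_{\sigma\wedge\kappa}\le2\lambda\,\E V_\kappa .
$$
\end{lemma}

\begin{proof}
The stopped process is a bounded martingale with mean zero. Hence $\E|M_{\sigma\wedge\kappa}|=2\E (M_{\sigma\wedge\kappa})_-\le2\E V_\kappa$. The first bound follows from Markov's inequality. The second follows from $M_{\sigma\wedge\kappa}^2\le\lambda|M_{\sigma\wedge\kappa}|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:ext}]
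By \eqref{eq:scale} we may take $r=1$, $y=0$ and $\gamma\ge1$. If $u_0$ carries at least half of the mass of $w_0$ on $[-1/2,1/2]$, then \eqref{eq:ext} is trivial. Otherwise, let $\chi(x):=(1-x^2)_+^4$. Then $\int_{-1/2}^{1/2}w_0\le N\la v_0,\chi\ra$, and after multiplying $X$ by a constant we may assume that $\la v_0,\chi\ra=1$. With $\ep:=\int u_0(z)e^{-|z|}dz$, we have to show that
$$
\P(u_2\not\equiv0\text{ on }[-1,1])\le N\ep .
$$
Since $\E u_t=S_tu_0$,
\begin{equation}\label{eq:firstflux}
\int_{-2}^2u_0\,dx+\E\int_0^2\!\!\int_{-2}^2u_t\,dx\,dt\le N\ep .
\end{equation}

\smallskip
\textbf{(Step 1)} We show that $v$ keeps some mass in $[-1,1]$. Take $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. By \eqref{eq:weak} and $u\ge0$,
$$
M^u_t(\eta)\ge-\la u_0,\eta\ra-\frac12\int_0^t\la u_s,|\eta''|\ra\,ds .
$$
Lemma \ref{lem:dom} with $\lambda=1$ and \eqref{eq:firstflux} give a stopping time $\sigma_0$ such that
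$$
\P(\sigma_0\le2)\le N\ep,\qquad \E\Lambda\big([0,\sigma_0\wedge2]\times[-1,1]\big)\le N\ep .
$$
We have $\chi''+8\chi=(1-x^2)_+^2(40x^2+8x^4)\ge0$. Therefore
$$
e^{4t}\la v_t,\chi\ra\ge1+\int_0^te^{4s}\,dM^v_s(\chi).
$$
The martingale on the right, stopped at $\sigma_0\wedge2$, has second moment at most $N\ep$. By Doob's inequality, $\la v_t,\chi\ra\ge e^{-8}/2$ for all $t\le2$, except with probability $N\ep$. Consequently,
\begin{equation}\label{eq:zeta}
\P(\zeta<2)\le N\ep,\qquad\text{where }\ \zeta:=2\wedge\inf\Big\{t:\int_{-1}^1v_t\,dx\le e^{-9}\Big\}.
\end{equation}

\smallskip
\textbf{(Step 2)} For real $k\ge1$ define
$$
\cC_k:=\Big(1-\frac1k,2\Big]\times\Big(-1-\frac1k,1+\frac1k\Big),\qquad
\Theta_k(t):=\iint_{\cC_k\cap\{s\le t\wedge\zeta\}}u_s(x)\,dx\,ds,
$$
and put $\Theta_k:=\Theta_k(2)$. We write $N_k$ for constants that are at most $\exp(Nk^4)$. We claim that for integers $k\ge1$ and for $p,q\in(0,1)$ with $q^2\le p$,
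\begin{equation}\label{eq:rec}
\E\Big[1\wedge\frac{\Theta_{k+1}}p\Big]\le\Big(1+\frac{N_kq}{\sqrt p}\Big)\,b,\qquad\text{where }\ b:=\E\Big[1\wedge\frac{\Theta_k}q\Big].
\end{equation}

Put $\cC':=\cC_{k+1/2}=(s',2]\times J'$ and $\cC'':=\cC_{k+1}$. The gaps between the parabolic boundaries of $\cC_k$, $\cC'$ and $\cC''$ are at least $1/(8k^2)$, in both space and time. Let $\kappa:=\zeta\wedge\inf\{t:\Theta_k(t)\ge q\}$. Then
\begin{equation}\label{eq:kappa}
\P(\kappa<\zeta)\le b,\qquad \E\Theta_k(\kappa)=qb,\qquad \E\Theta_k(\kappa)^2\le q^2b\le\sqrt p\,qb .
\end{equation}
Take a smooth function $\eta(s,x)\in[0,1]$ that equals $1$ on $\cC'$, vanishes outside $\cC_k$ for $s\le2$, and satisfies $|\partial_s\eta|+|\eta_{xx}|\le Nk^4$. By the weak form and $u\ge0$,
$$
\int_0^{t\wedge\zeta}\!\!\int_\R\eta\,dM^u\ge-N_k\Theta_k(t).
$$
Apply Lemma \ref{lem:dom} to this martingale with $\lambda=\sqrt p$, and let $\tau:=\sigma\wedge\kappa$. Write $\cC'_\tau:=\cC'\cap\{s\le\tau\}$, and define $\cC''_\tau$ likewise. We obtain
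\begin{equation}\label{eq:qv}
\P(\tau<\kappa)\le\frac{N_kqb}{\sqrt p},\qquad \E\Lambda(\cC'_\tau)\le N_k\sqrt p\,qb .
\end{equation}
It remains to bound $\Theta_{k+1}(\tau)$ in terms of $\Lambda(\cC'_\tau)$.

Let $p'_t(x,y)$ be the Dirichlet heat kernel of $J'$. On the closure of $\cC'$ define
$$
Z^u(t,x):=\int_{s'}^t\!\int_{J'}p'_{t-s}(x,y)\one_{\{s\le\tau\}}\,M^u(ds,dy),
$$
and define $Z^v$ in the same way. By \eqref{eq:mom} and Kolmogorov's criterion, these fields have continuous versions that vanish on the parabolic boundary of $\cC'$. Since $\int p'_t(x,y)^2dx\le(4\pi t)^{-1/2}$, the It\^o isometry gives
\begin{equation}\label{eq:Z}
\E\|Z^u\|_{L^2(\cC')}^2+\E\|Z^v\|_{L^2(\cC')}^2\le N\,\E\Lambda(\cC'_\tau).
\end{equation}
The functions $h^u:=u-Z^u$ and $h^v:=v-Z^v$ are continuous. They solve the heat equation in $\cC'\cap\{t<\tau\}$ in the sense of distributions, and hence classically. The interior estimate for the heat equation gives $\sup_{\cC''_\tau}|h^u|\le N_k\|h^u\|_{L^1(\cC'_\tau)}$. Thus
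$$
u\le|Z^u|+N_k\big(\Theta_k(\kappa)+\|Z^u\|_{L^1(\cC')}\big)\qquad\text{on }\cC''_\tau .
$$
By \eqref{eq:kappa}, \eqref{eq:qv} and \eqref{eq:Z},
\begin{equation}\label{eq:uL2}
\E\|u\|_{L^2(\cC''_\tau)}^2\le N_k\sqrt p\,qb .
\end{equation}

On the parabolic boundary of $\cC'$ we have $h^v=v\ge0$. The maximum principle therefore gives
$$
h^v(t,x)\ge\int_{-1}^1p'_{t-s'}(x,y)\,v_{s'}(y)\,dy\qquad\text{on }\cC'_\tau .
$$
For $(t,x)\in\cC''$ and $|y|\le1$ we have $p'_{t-s'}(x,y)\ge1/N_k$. Indeed, $p_{t-s'}(x-y)\ge\exp(-Nk^2)$, and a Brownian bridge of duration at most $2$ stays within distance $1/(16k^2)$ of its linear interpolation with probability at least $\exp(-Nk^4)$. If $\cC''_\tau$ is not empty, then $\zeta>s'$, so that $\int_{-1}^1v_{s'}\ge e^{-9}$. Hence $h^v\ge1/N_k$ on $\cC''_\tau$, and on this set
$$
u/N_k\le uh^v=uv-uZ^v\le\gamma uv+u^2+(Z^v)^2 .
$$
We integrate over $\cC''_\tau$ and use \eqref{eq:qv}, \eqref{eq:Z} and \eqref{eq:uL2}. This gives $\E\Theta_{k+1}(\tau)\le N_k\sqrt p\,qb$. Since
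$$
\E\Big[1\wedge\frac{\Theta_{k+1}}p\Big]\le\P(\kappa<\zeta)+\P(\tau<\kappa)+\frac{\E\Theta_{k+1}(\tau)}p,
$$
the claim \eqref{eq:rec} follows.

\smallskip
\textbf{(Step 3)} Let $q_1:=1/2$ and $q_{k+1}:=q_k^{3/2}$. Then $q_k/\sqrt{q_{k+1}}=q_k^{1/4}$ decays doubly exponentially, so $\prod_k(1+N_kq_k^{1/4})<\infty$. By \eqref{eq:rec} and \eqref{eq:firstflux},
$$
\sup_k\E[1\wedge(\Theta_k/q_k)]\le N\,\E\Theta_1\le N\ep .
$$
If $\zeta=2$ and $u_2\not\equiv0$ on $[-1,1]$, then $\inf_k\Theta_k>0$ by continuity, and so $1\wedge(\Theta_k/q_k)\to1$. Fatou's lemma and \eqref{eq:zeta} now give \eqref{eq:ext}. The statement for $v$ follows by reflection.
\end{proof}

\section{Proof of Lemma \ref{lem:step}}\label{sec:step}

We need four auxiliary lemmas. The first says that the two types are unlikely to be scarce in the same place.

\begin{lemma}\label{lem:mass}
Let $X$ be a solution with any rate, and suppose that $w_0$ is not zero almost everywhere. For every bounded open interval $I$ and all $t,\eta>0$,
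$$
\P\Big(\int_Iw_t\,dx\le\eta\int_IS_tw_0\,dx\Big)\le N\eta .
$$
\end{lemma}

\begin{proof}
Let $\theta:=\arccos(-\rho)\in(0,\pi)$. By the mild form,
$$
Z_s:=\la v_s+e^{i\theta}u_s,\,S_{t-s}\one_I\ra,\qquad 0\le s\le t,
$$
is a continuous martingale with values in the closed upper half-plane. It is conformal, since $1+2\rho e^{i\theta}+e^{2i\theta}=0$. For $\ep>0$, the function $h(z):=\operatorname{Im}(-1/(z+i\ep))$ is positive, bounded and harmonic on that half-plane. So $h(Z_s)$ is a martingale. We have $h(z)\le1/|z|$, and $h(z)\ge1/(4\ep)$ when $|z|\le\ep$. Hence $\P(|Z_t|\le\ep)\le4\ep/|Z_0|$. Finally, $|Z_t|\le\int_Iw_t$ and $|Z_0|\ge\cos(\theta/2)\int_IS_tw_0$. Take $\ep=\eta\int_IS_tw_0$.
\end{proof}

We turn to the inversions. Suppose that $R(X_0)<\infty$ and $L(X_0)>-\infty$. For $\xi\in\R$ put
$$
k^\xi(x,y):=(y-x)_+e^{i\xi(x+y)},\qquad Q^\xi_t:=\iint k^\xi(x,y)\,v_t(x)u_t(y)\,dx\,dy .
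$$
Then $G_t=Q^0_t$ and $|Q^\xi_t|\le G_t$. We also write $\Lambda_t:=\Lambda([0,t]\times\R)$.

\begin{lemma}\label{lem:ito}
The process $Q^\xi$ has a continuous version, and
\begin{equation}\label{eq:Q}
dQ^\xi_t=-\xi^2Q^\xi_t\,dt+\Big(\int_\R e^{2i\xi x}u_t(x)v_t(x)\,dx\Big)dt+dM^\xi_t ,
\end{equation}
where $M^\xi$ is a continuous square-integrable martingale. It satisfies
\begin{equation}\label{eq:brackets}
d[\operatorname{Re}M^\xi]+d[\operatorname{Im}M^\xi]\le\frac2{1-|\rho|}\,d[M^0].
\end{equation}
In particular, $G_t-\Lambda_t/\gamma$ is a martingale.
\end{lemma}

\begin{proof}
For $k\in C_c^\infty(\R^2)$, we have
\begin{align*}
d\iint k\,v_t(x)u_t(y)\,dx\,dy={}&\frac12\iint\Delta k\,v_t(x)u_t(y)\,dx\,dy\,dt+\rho\int k(x,x)\,\Lambda(dt,dx)\\
&+\int\phi_t(y)\,M^u(dt,dy)+\int\psi_t(x)\,M^v(dt,dx),
\end{align*}
where $\phi_t(y):=\int k(x,y)v_t(x)\,dx$ and $\psi_t(x):=\int k(x,y)u_t(y)\,dy$. For kernels of product form this is It\^o's product rule. The general case follows because their span is dense in the $C^2$ norm.

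If $x\le y$, then $\max\{|x|,|y|\}=\max\{y,-x\}$. So by Remark \ref{rem:facts}(ii), all moments of $v_t(x)u_t(y)$ have Gaussian decay on $\{x\le y\}$, locally uniformly in $t$. By a cutoff, the formula extends to
$$
k(x,y)=f_\ep(y-x)e^{i\xi(x+y)},
$$
where $f_\ep=0$ on $(-\infty,0]$ and $f_\ep''$ is a smooth probability density supported in $(0,\ep)$. For this kernel $k(x,x)=0$, and
$$
\tfrac12\Delta k=f_\ep''(y-x)e^{i\xi(x+y)}-\xi^2k .
$$
Let $\ep\to0$. Then $f_\ep$ increases to $(\cdot)_+$. The continuity of $X_t$ for $t>0$ and the moment bounds allow us to pass to the limit in every term. We obtain \eqref{eq:Q}, where $M^\xi$ has the integrands $\phi^\xi,\psi^\xi$ formed from $k^\xi$.

Since $u,v\ge0$, we have $|\phi^\xi|\le\phi^0$ and $|\psi^\xi|\le\psi^0$. The left side of \eqref{eq:brackets} is therefore at most $2\int((\phi^0)^2+(\psi^0)^2)\,\Lambda(dt,dx)$. On the other hand,
$$
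d[M^0]=\int\big((\phi^0)^2+2\rho\phi^0\psi^0+(\psi^0)^2\big)\Lambda(dt,dx)\ge(1-|\rho|)\int\big((\phi^0)^2+(\psi^0)^2\big)\Lambda(dt,dx).
$$
This proves \eqref{eq:brackets}.
\end{proof}

We always use the continuous versions. The next lemma shows that the interface cannot stay narrow for long unless $G$ drops to the level of its source $\Lambda/\gamma$. The initial value of $G$ enters only through its logarithm.

\begin{lemma}\label{lem:sort}
Let $g,\ell>0$, and put
$$
\sigma:=\inf\{t\ge0:G_t\le g\},\qquad \tau:=\inf\{t\ge0:\Lambda_t\ge\gamma g\}.
$$
Then
$$
\E\int_0^{\sigma\wedge\tau}\one_{\{R_t-L_t\le\ell\}}\,dt\le N\ell^2\big(1+\log_+(G_0/g)\big).
$$
\end{lemma}

\begin{proof}
We may assume that $G_0>g$. Let $\xi:=1/\ell$ and $F_t:=|Q^\xi_t|^2/G_t^2\in[0,1]$ for $t\le\sigma$. On the set $\{|Q|\le G\}$, the first derivatives of $|Q|^2/G^2$ are bounded by $N/G$, and the second derivatives by $N/G^2$. It\^o's formula, Lemma \ref{lem:ito} and the Kunita--Watanabe inequality give
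\begin{align*}
dF_t&\le-2\xi^2F_t\,dt+N\frac{d\Lambda_t}{\gamma G_t}+N\frac{d[M^0]_t}{G_t^2}+d(\text{local martingale}),\\
d\log G_t&=\frac{d\Lambda_t}{\gamma G_t}-\frac{d[M^0]_t}{2G_t^2}+d(\text{local martingale}).
\end{align*}
Choose $c_0=c_0(\rho)\in(0,1)$ so small that the terms with $d[M^0]$ have a nonpositive sum in the differential of
$$
\Xi_t:=\log(G_t/g)+c_0F_t .
$$
For $t\le\sigma\wedge\tau$ we have $\Xi_t\ge0$ and $\int_0^td\Lambda_s/(\gamma G_s)\le1$. By localization and monotone convergence,
$$
2c_0\xi^2\,\E\int_0^{\sigma\wedge\tau}F_t\,dt\le\Xi_0+N\le\log(G_0/g)+N .
$$
The integrand that defines $Q^\xi_t$ vanishes unless $L_t\le x<y\le R_t$. If $R_t-L_t\le\ell$, then $\xi|x+y-L_t-R_t|\le1$ on this set. Hence $|Q^\xi_t|\ge G_t\cos1$, and $F_t\ge1/4$. The lemma follows.
\end{proof}

In the rest of this section $X_0$ is $K$-good, and $K$ is larger than a constant that depends only on $\rho$. We sum the heat kernel over unit intervals and use \eqref{eq:good1} and \eqref{eq:good2}. For $s\in[1/4,1]$ this gives
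\begin{gather}
N^{-1}e^{-|x|}\le S_sw_0(x)\le NKe^{|x|}\qquad\text{for }x\in\R,\label{eq:H}\\
S_su_0(x)+S_sv_0(-x)\le NKe^{-x^2/4}\qquad\text{for }x\ge0.\label{eq:gauss}
\end{gather}
The last auxiliary lemma converts a bound on the inversions into a bound on the width.

\begin{lemma}\label{lem:narrow}
Let $1/\gamma\le r\le1/K$, $t\in[1/2,1]$ and $s:=t-2r^2$. Outside an event of probability at most $Nr$, the following holds. If $G_s\le r^{14}$, then there is a point $x_*$ with $|x_*|\le\log(1/r)$ such that
$$
R_t\le x_*+\sqrt r\qquad\text{and}\qquad L_t\ge x_*-\sqrt r .
$$
\end{lemma}

\begin{proof}
Put $D:=\log(1/r)$, $y_j:=jr$ and $I_j:=(y_j-r/2,y_j+r/2)$. Each of the following statements fails with probability at most $Nr$:
\begin{gather}
\int_{I_j}w_s\,dz\ge r^3e^{-2|y_j|}\quad\text{for all }j\in\Z,\label{eq:E1}\\
\int_{D-1}^\infty u_s(z)e^{2|z|}\,dz+\int_{-\infty}^{-D+1}v_s(z)e^{2|z|}\,dz\le r^6,\label{eq:E2}\\
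\int_\R w_s(z)e^{-2|z|}\,dz\le r^{-2}.\label{eq:E3}
\end{gather}
For \eqref{eq:E1}, Lemma \ref{lem:mass} and \eqref{eq:H} bound the probability of failure by $N\sum_jr^2e^{-|y_j|}\le Nr$. By \eqref{eq:gauss}, the left side of \eqref{eq:E2} has mean at most $NKe^{-D^2/8}\le Nr^7$. By \eqref{eq:H}, the left side of \eqref{eq:E3} has mean at most $NK\le N/r$.

We now work on the $\cF_s$-measurable event where \eqref{eq:E1}--\eqref{eq:E3} hold and $G_s\le r^{14}$. Consider the indices $j$ with $|y_j|\le D$. Call $j$ \emph{$u$-rich} if $\int_{I_j}u_s\ge r^5/2$, and define \emph{$v$-rich} in the same way. By \eqref{eq:E1}, each of these indices has at least one of the two properties. By \eqref{eq:E2}, the largest is not $u$-rich and the smallest is not $v$-rich. Let $j_*$ be the smallest $v$-rich index, and put $x_*:=y_{j_*}$. Then $j_*-1$ is $u$-rich. By the definition of $G_s$,
$$
\int_{x_*+3r}^\infty u_s\,dz\le\frac{G_s}{r\cdot r^5/2}\le2r^8,\qquad \int_{-\infty}^{x_*-3r}v_s\,dz\le2r^8 .
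$$
Since $e^{2|z|}\le r^{-2}$ on $[-D,D]$, these bounds and \eqref{eq:E2} give
\begin{equation}\label{eq:wrong}
\int_{x_*+3r}^\infty u_s(z)e^{2|z|}\,dz\le3r^6,\qquad \int_{-\infty}^{x_*-3r}v_s(z)e^{2|z|}\,dz\le3r^6 .
\end{equation}

Apply Lemma \ref{lem:ext} from time $s$ at each point $y_j\ge x_*+\sqrt r$. The intervals $[y_j-r,y_j+r]$ cover $[x_*+\sqrt r,\infty)$. By \eqref{eq:E1},
\begin{equation}\label{eq:sum}
\P(R_t>x_*+\sqrt r\mid\cF_s)\le Nr^{-3}\int u_s(z)\Sigma(z)\,dz,\qquad
\Sigma(z):=\sum_{y_j\ge x_*+\sqrt r}e^{2|y_j|-|z-y_j|/r}.
\end{equation}
We have $\Sigma(z)\le Ne^{2|z|}$ for all $z$. By \eqref{eq:wrong}, the range $z\ge x_*+3r$ therefore contributes at most $Nr^3$ to the right side of \eqref{eq:sum}. For $z<x_*+3r$, put $d:=x_*+\sqrt r-z\ge\sqrt r/2$. Then $|z|\le D+1+d$, and
$$
\Sigma(z)\le Ne^{2|z|}e^{-d/(2r)}\le Ne^{-2|z|}r^{-4}e^{4d-d/(2r)}\le Ne^{-2|z|}r^{-4}e^{-1/(8\sqrt r)}\le Nr^6e^{-2|z|}.
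$$
By \eqref{eq:E3}, this range contributes at most $Nr$. The same argument, applied to $v$, bounds $\P(L_t<x_*-\sqrt r\mid\cF_s)$ by $Nr$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:step}]
Let $g:=K^4/\gamma=K^{-596}$, and let $\sigma$ and $\tau$ be as in Lemma \ref{lem:sort}.

\smallskip
\textbf{(Step 1)} We bound the source of inversions. Take a smooth function $\eta$ with $0\le\eta\le1$, $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[0,\infty)$. By Remark \ref{rem:facts}(ii), the weak form \eqref{eq:weak} holds for $\eta$. Hence $M^u(\eta)\ge-V$, where
$$
V_s:=\la u_0,\eta\ra+\frac12\int_0^s\la u_{s'},|\eta''|\ra\,ds'.
$$
Since $X_0$ is $K$-good, $\E V_1\le NK$. Lemma \ref{lem:dom} with $\lambda=K^2$ and Markov's inequality give
$$
\P\big(\Lambda([0,1]\times[0,\infty))\ge K^4/2\big)\le\P\big([M^u(\eta)]_1\ge K^4/2\big)\le N/K .
$$
By reflection, the same holds on the negative half-line. Thus
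\begin{equation}\label{eq:tau}
\P(\tau\le1)\le N/K .
\end{equation}

\smallskip
\textbf{(Step 2)} We show that $G$ reaches the level $g$ by time $3/4$. By \eqref{eq:good1} and \eqref{eq:good2},
$$
G_0\le K^{-17}\Big(\int_{-1}^1w_0\,dx\Big)^2\le NK^{-15}.
$$
By Lemma \ref{lem:ito}, $\E G_{s\wedge\tau}\le G_0+g\le NK^{-15}$. With \eqref{eq:tau}, this gives $\P(G_s>K^{-14})\le N/K$ for every $s\le1$. Put $\ell:=2K^{-1/2}$. Lemma \ref{lem:narrow} with $r=1/K$ now yields
$$
\P(R_s-L_s>\ell)\le N/K\qquad\text{for every }s\in[1/2,1].
$$
On the event $\{\sigma>3/4,\ \tau>1\}$ we have
$$
\frac14\le\int_0^{\sigma\wedge\tau}\one_{\{R_s-L_s\le\ell\}}\,ds+\int_{1/2}^{3/4}\one_{\{R_s-L_s>\ell\}}\,ds .
$$
Take expectations, and use Lemma \ref{lem:sort} with $\log_+(G_0/g)\le N\log K$. Together with \eqref{eq:tau}, this gives
\begin{equation}\label{eq:sigma}
\P(\sigma>3/4)\le NK^{-1}\log K .
\end{equation}

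\smallskip
\textbf{(Step 3)} We prove (i). Let $r:=K^{-40}$ and $s:=t-2r^2\ge3/4$. We have $G_\sigma\le g$ when $\sigma<\infty$. Optional stopping for $G-\Lambda/\gamma$ therefore gives
$$
\E\big[G_{s\wedge\tau};\ \sigma\le3/4,\ \sigma<\tau\big]\le2g .
$$
Since $g/r^{14}=K^{-36}$, it follows from \eqref{eq:tau} and \eqref{eq:sigma} that $\P(G_s>r^{14})\le NK^{-1}\log K$. By Lemma \ref{lem:narrow}, statement (i) holds outside an event of probability at most $NK^{-1}\log K\le N\delta$.

\smallskip
\textbf{(Step 4)} We prove (ii). Put $H:=S_tw_0$. We first check that
\begin{equation}\label{eq:lip}
|\log H(y)-\log H(x)|\le N|y-x|\log K\qquad\text{for }|x|\le41\log K,\ y\in\R .
\end{equation}
By \eqref{eq:H}, $|\log H(y)|\le\log K+|y|+N$ for all $y$. This gives \eqref{eq:lip} when $|y-x|\ge1$. For each $x'$, the function $y\mapsto\log H(y)+(y-x')^2/(2t)$ is the logarithm of a Laplace transform, so it is convex. Its derivative at $x'$ is $(\log H)'(x')$, and this lies between its increments over $[x'-1,x']$ and $[x',x'+1]$. Hence $|(\log H)'(x')|\le N(\log K+|x'|)$, which gives \eqref{eq:lip} when $|y-x|\le1$.

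For $j\in\Z$ put
$$
m_j:=\frac1\delta\int_{j\delta}^{(j+1)\delta}w_t\,dx,\qquad
\bar m_j:=\E m_j=\frac1\delta\int_{j\delta}^{(j+1)\delta}H\,dx,\qquad
\lambda_j:=\delta^{-3}e^{\delta^2|j|}.
$$
We have $\sum_j\lambda_j^{-1}\le N\delta$. By Lemma \ref{lem:mass} and Markov's inequality, outside an event of probability $N\delta$,
\begin{equation}\label{eq:ratio}
\lambda_j^{-1}\le m_j/\bar m_j\le\lambda_j\qquad\text{for all }j\in\Z .
\end{equation}
Suppose that (i) and \eqref{eq:ratio} hold. Choose $n\in\Z$ with $|n\delta-x_*|\le\delta/2$. If $K$ is large, then $\delta\log K$ is small, and \eqref{eq:lip} gives, for all $j\in\Z$,
$$
e^{-|j|/2}\le\bar m_{n+j}/\bar m_n\le e^{|j|/2}.
$$
For the same reason $\delta^2|n|\le\log2$, so that $\lambda_{n+j}\le2\delta^{-3}e^{|j|/2}$. Set $z:=n\delta$ and $a:=2\delta^{-3}/\bar m_n$. Then
$$
e^{-|j|}\le am_{n+j}=\int_j^{j+1}aw_t(z+\delta x)\,dx\le4\delta^{-6}e^{|j|}\qquad\text{for all }j\in\Z .
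$$
Let $K':=(\gamma\delta)^{1/600}=K^{1-1/4200}$. For large $K$ we have $4\delta^{-6}=4K^{6/7}\le K'$. So $aX_t(z+\delta\,\cdot)$ satisfies \eqref{eq:good1} with $K'$ in place of $K$. By (i), this pair also has
$$
R\le\tfrac12+K^{-20}/\delta\le1,\qquad L\ge-1,\qquad R-L\le2K^{-20}/\delta\le(K')^{-17}.
$$
Hence it is $K'$-good, which proves (ii).
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

We use the Krylov--Bogoliubov averaging argument. The map $\cN$ is Borel but not continuous, so we keep track of the translation and the normalization as separate random variables.

By \eqref{eq:scale} we may take $\gamma=1$. Let $X$ be the solution with Heaviside initial data. For $T\ge t_0$ we have $X_T\in\cX$ almost surely. This follows from Step 3 of the proof of Theorem \ref{thm:tight}, and from Lemma \ref{lem:mass} applied to all intervals with rational endpoints. Write $a_T:=a(X_T)$.

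\begin{lemma}\label{lem:compact}
Fix $s\ge0$. For every sufficiently large $\ell$ there is a constant $C=C(\rho,\ell)$ such that, for each $T\ge\max\{t_0,\ell\}$, the following hold outside an event of probability at most $N\ell^{-c}$.
\begin{enumerate}[(i)]
\item $|R_{T+s}-R_T|+|\log(a_{T+s}/a_T)|\le C$.
\item $\|\cN X_T\|_{C^{1/4}([x,x+1])}\le Ce^{2|x|/\sqrt\ell}$ for all $x\in\R$.
\item The sum of the two components of $\cN X_T$ has integral at least $1/C$ over every subinterval of $[-\ell,\ell]$ of length $1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ may change from line to line. Let $\ell\ge\max\{\ell_0,8s\}$, and take $r\in[\sqrt\ell,\ell]$ from \eqref{eq:induct} for the terminal time $T+s$. Statements (i)--(iii) are unchanged if $X$ is translated or multiplied by a constant. By \eqref{eq:induct} and the Markov property, it therefore suffices to consider a solution $Y$ with rate $1$ such that $Y_0(r\,\cdot)$ is $r^{1/600}$-good. The times $T$ and $T+s$ become $r^2-s$ and $r^2$. Both lie in $[7r^2/8,r^2]$. Let $t$ be either of them.

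By Lemma \ref{lem:step}(i), and since $L(Y_t)\le R(Y_t)$ almost surely, we have $|R(Y_t)|\le\ell^2$ except with probability $N\ell^{-c}$.

By \eqref{eq:mom} and \eqref{eq:H}, $\|Y_{t'}(x)\|_{L^q(\Omega)}\le Ce^{|x|/r}$ for $t'\in[r^2/2,r^2]$. Write the mild form from time $r^2/2$, and apply the Burkholder--Davis--Gundy inequality. For $|x-y|\le1$ this gives
$$
\|Y_t(x)-Y_t(y)\|_{L^q(\Omega)}\le Ce^{|x|/r}|x-y|^{1/2}.
$$
Take $q=8$, apply Kolmogorov's criterion on each unit interval, and sum over the intervals. We find that
$$
\E\sup_xe^{-2|x|/\sqrt\ell}\,\|Y_t\|_{C^{1/4}([x,x+1])}\le C .
$$
So this supremum is at most $C\ell$, except with probability $1/\ell$.

Finally, divide $[-2\ell^2,2\ell^2]$ into equal intervals of length between $1/(4\ell)$ and $1/(2\ell)$. By Lemma \ref{lem:mass} and \eqref{eq:H}, the total mass of $Y_t$ in each of them is at least $1/C$, except with probability $1/\ell$. These three bounds, at the two values of $t$, imply (i)--(iii).
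\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stat}]
For integers $n\ge t_0$, let $T_n$ be uniform on $[n,2n]$ and independent of $X$. Let $\pi_n$ be the law of $\cN X_{T_n}$. By Lemma \ref{lem:compact}(ii), with $\ell$ arbitrarily large, and the Arzel\`a--Ascoli theorem, $(\pi_n)$ is tight on $C_{tem}^2$. Pass to a subsequence along which $\pi_n$ converges weakly to some $\pi'$. The set
$$
\{u=0\text{ on }(0,\infty),\ v=0\text{ on }(-\infty,-\ell)\}
$$
is closed. By Theorem \ref{thm:tight}, its $\pi'$-measure is at least $1-N\ell^{-c}$. The condition in Lemma \ref{lem:compact}(iii) also defines a closed set. Hence $\pi'(\cX)=1$ and $\pi'(R-L>\ell)\le N\ell^{-c}$. Let $\pi$ be the image of $\pi'$ under $\cN$. It satisfies the same tail bound.

Fix $s>0$, and put $Y^n_t:=X_{T_n+t}(R_{T_n}+\cdot)/a_{T_n}$. By the Markov property and \eqref{eq:scale}, $Y^n$ is a solution with initial law $\pi_n$. The law of a solution depends continuously on its initial value in $C_{tem}^2$. Indeed, \eqref{eq:mom} gives tightness as in \cite[Section 6]{Sh}, every limit point satisfies Definition \ref{def:sol}, and that problem has a unique solution in law. Therefore $Y^n_s$ converges in law to $Y_s$, where $Y$ is the solution with initial law $\pi'$.

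We have
$$
\cN X_{T_n+s}=b_nY^n_s(z_n+\cdot),\qquad z_n:=R_{T_n+s}-R_{T_n},\qquad b_n:=a_{T_n}/a_{T_n+s}.
$$
By Lemma \ref{lem:compact}(i), the sequence $(z_n,\log b_n)$ is tight. The law of $\cN X_{T_n+s}$ is within $s/n$ of $\pi_n$ in total variation. Pass to a further subsequence along which $(Y^n_s,z_n,\log b_n)$ converges in law to some $(Y_s,z,\log b)$. The map $(f,z,b)\mapsto bf(z+\cdot)$ is continuous on $C_{tem}\times\R\times(0,\infty)$. So $bY_s(z+\cdot)$ has law $\pi'$.

The set $\cX$ and the map $\cN$ are invariant under translations and under multiplication by positive constants. Hence $Y_s\in\cX$ almost surely, and $\cN Y_s$ has law $\pi$. By \eqref{eq:scale}, the law of $\cN Y_s$ is unchanged if we replace $Y_0$ by $\cN Y_0$, which has law $\pi$. Since $s>0$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
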